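# Invertible measures on infinite-dimensional spaces and on abelian groups with enough characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Lindner proved that every convolution-invertible complex measure on $\mathbb R^n$ is the product of a point mass, finitely many explicit one-dimensional factors, and an exponential. We prove this factorisation, with uniqueness, on every topological vector space whose dual separates points. It follows from a classification of invertible Radon measures modulo exponentials on every abelian topological group whose characters separate points. No local compactness, metrisability or completeness is assumed. We also answer the Cramér–Wold questions of Berger and Lindner in the negative.

## 1. Introduction

All groups are abelian and Hausdorff, and "LCA" means locally compact abelian. A group is *maximally almost periodic* (MAP) if its continuous characters separate points. This class contains all LCA groups and all locally convex spaces, and it is closed under subgroups and products.

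Let $M(G)$ be the Banach algebra of complex Radon measures on $G$. Convolution is written as juxtaposition, $1=\delta_0$, and $f\cdot\mu$ is the measure with density $f$ with respect to $\mu$. The Fourier transform is $\hat\mu(\xi)=\int\xi\,d\mu$. An *exponential* is a measure $\exp\nu$ with $\nu\in M(G)$. Put
$$\sigma=2e^{-t}\mathbf 1_{(0,\infty)}(t)\,dt-\delta_0\in M(\mathbb R),\qquad \hat\sigma(s)=\frac{1+is}{1-is}=e^{2i\arctan s}.$$
A *one-parameter subgroup* is a continuous homomorphism $\phi:\mathbb R\to G$. We write $\sigma_\phi=\phi_*\sigma$, so that $\sigma_\phi^{-1}=\sigma_{-\phi}$.

### Previous results

Taylor [11] proved that the invertible measures on $\mathbb R$ are the measures $\delta_x\sigma^m\exp\nu$. He deduced this from the following theorem, which is also our main external input.

**Taylor's theorem** ([11, Cor. 4.2], [12, Thm. 3], [13, Thm. 8.2.4]). *Let $K$ be an LCA group. Every invertible $\mu\in M(K)$ has the form $\mu_1\cdots\mu_p\exp\nu$. Here $\nu\in M(K)$, each $\mu_i$ is an invertible element of $\mathbb C1+L^1(K_{\tau_i})$, and each $\tau_i$ is a locally compact group topology on $K$ at least as fine as the given one.*

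Taylor also proved that the factors belonging to distinct topologies are unique modulo exponentials. His underlying theory describes the cohomology of abstract semisimple convolution measure algebras through their maximal group subalgebras.

The best explicit result I know is that of Berger and Lindner [3, Thm. 2.1]: the invertible measures on $\mathbb R^n$ are exactly the measures $\delta_x\sigma_{\phi_1}\cdots\sigma_{\phi_p}\exp\nu$. Related work includes Ülger's invertibility criterion [15], Thamizhazhagan's results on Fourier–Stieltjes algebras [14], and Ohrysko's theorem on norm-controlled inversion [9]. These papers all concern locally compact groups.

### New results

**Theorem A.** *Let $E$ be a real topological vector space whose continuous linear functionals separate points. For each line $L$ through $0$, choose $u_L\in L\setminus\{0\}$, and let $\sigma_L$ be the image of $\sigma$ under $t\mapsto tu_L$. A measure $\mu\in M(E)$ is invertible if and only if*
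$$\mu=\delta_x\Big(\prod_L\sigma_L^{m_L}\Big)\exp\nu$$
*with $x\in E$, $\nu\in M(E)$, and integers $m_L$ of which only finitely many are nonzero. The point $x$ and the integers $m_L$ are unique, and $\nu$ is unique modulo $2\pi i\mathbb Z\delta_0$. Thus*
$$M(E)^{-1}/\exp M(E)\cong E\oplus\bigoplus_L\mathbb Z .$$

This covers all Banach and Fréchet spaces, spaces of distributions, and $\ell^p$ for $0<p<1$. For $E=\mathbb R^n$, existence is the theorem of [3], and uniqueness is implicit in the Lévy–Khintchine representation given there.

On a general group the same form holds piecewise. Call $\delta_x\sigma_{\phi_1}\cdots\sigma_{\phi_p}$ a *monomial*. For a compact subgroup $N$ with normalised Haar measure $m_N$, and $\chi\in\hat N$, define the idempotent $e_{N,\chi}=\bar\chi\cdot m_N$.

**Theorem B.** *Let $G$ be an MAP group. A measure $\mu\in M(G)$ is invertible if and only if*
$$\mu=(e_1w_1+\dots+e_rw_r)\exp\nu,$$
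*where $\nu\in M(G)$, the $w_i$ are monomials, and the $e_i$ are orthogonal idempotents with sum $1$. Every idempotent in $M(G)$ is a finite linear combination of measures $e_{N,\chi}$.*

To state the uniqueness part we need some definitions. A *type* on $G$ is a pair $(\mathcal N,\theta)$ with the following properties.

- $\mathcal N$ is a family of compact subgroups containing $\{0\}$. It is closed under finite sums, closed subgroups, and overgroups of finite index.
- $\theta$ is a homomorphism from $N_\infty:=\bigcup\mathcal N$ to the circle $\mathbb T$, continuous on each $N\in\mathcal N$.

Given a type, a one-parameter subgroup $\phi$ is *essential* if $\phi(t)\notin N_\infty$ for all $t\ne0$. Two essential one-parameter subgroups $\phi,\psi$ are *equivalent* if there are $c\ne0$ and $N\in\mathcal N$ with $\psi(t)-\phi(ct)\in N$ for all $t$. Choose a representative $\phi_L$ of each equivalence class $L$.

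Let $\Delta(G)$ be the Gelfand space of $M(G)$, and write $\hat\mu(h)=h(\mu)$. For invertible $\mu,\mu'$ and a connected component $Z$ of $\Delta(G)$, write $\mu\sim_Z\mu'$ if $\hat\mu/\hat\mu'$ has a continuous logarithm on $Z$.

**Theorem C.** *Let $G$ be an MAP group.*

(a) *Types correspond bijectively to components of $\Delta(G)$. The component of type $(\mathcal N,\theta)$ consists of those $h$ for which*
$$h(e_{N,\chi})=1\iff N\in\mathcal N\text{ and }\chi=\theta|_N.\tag{1}$$

(b) *Let $Z$ be this component. For every invertible $\mu$ there are a unique coset $x+N_\infty$ and a unique finitely supported family of integers $(m_L)$ such that*
$$\mu\sim_Z\delta_x\prod_L\sigma_{\phi_L}^{m_L}.$$

(c) *Two invertible measures differ by an exponential factor if and only if these invariants agree for every type.*

For LCA groups, Theorems B and C can be regarded as an explicit evaluation of Taylor's description. The main new content is that local compactness is unnecessary. We make no claim about non-MAP groups such as $L^p[0,1]$ with $p<1$.

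Finally, invertibility on $\mathbb R^n$ is known to be decided by one-dimensional projections for discrete measures [1] and for measures $\alpha\delta_0+f\,dx$ [3, Cor. 5.5]. Berger and Lindner [3, Rem. 8.2] ask whether this Cramér–Wold device holds for general measures, and whether it holds for their intermediate classes, which contain the measures in (a) below. They ask the same about membership in their class $\mathrm{CLK}_0$.

Say that $\mu\in M(\mathbb R^n)$ has an *LK representation* if $\hat\mu=e^\Psi$, where
$$\Psi(z)=c+ib\cdot z-\tfrac12z\cdot Az+\int\big(e^{iz\cdot x}-1-iz\cdot x\,\mathbf 1_{|x|\le1}\big)\,\Pi(dx)\tag{2}$$
and $\Pi$ is a complex linear combination of Lévy measures. Members of $\mathrm{CLK}_0$ and quasi-infinitely divisible laws have such a representation. Exponentials are invertible and belong to $\mathrm{CLK}_0$. So the next theorem answers all these questions negatively.

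**Theorem D.**

(a) *For $1\le q<n$ there is a signed measure $\mu=\delta_0+(f\,dx)\otimes\eta$, with $f\in L^1(\mathbb R^q)$ and $\eta$ finitely supported on $\mathbb R^{n-q}$, which is not invertible and has no LK representation, although all its one-dimensional projections are exponentials.*

(b) *For $n\ge2$ there is a probability measure $\mu$ on $\mathbb R^n$ with $\hat\mu\ge\frac12$ which is not invertible and has no LK representation, although its orthogonal projections onto all proper subspaces are exponentials.*

(c) *There is a non-invertible probability measure on $\ell^2$ whose images under all continuous linear maps into finite-dimensional spaces are exponentials.*

Part (c) shows that finite-dimensional projections do not detect invertibility in the setting of Theorem A. Our method is to embed $G$ in a compact group, apply Taylor's theorem there, and bring the factorisation back in two steps. The first step uses a Raikov projection. The second is a descent to an open subgroup (Lemma 6).

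## 2. Tools

### Standard facts

We use the duality and structure theory of LCA groups [7, 10] and the following results.

- **Cohen** [4], [10, Ch. 3]. Every idempotent measure on a compact group is a finite integer combination of measures $e_{N,\chi}$.
- **van Kampen** [8]. A zero-free continuous function on a compact connected group is a character times the exponential of a continuous function.
- **Shilov; Arens–Royden** [5, Ch. III]. In a commutative unital Banach algebra, idempotents correspond to clopen subsets of the Gelfand space. An invertible element is an exponential if and only if its Gelfand transform has a continuous logarithm.
- In a compact Hausdorff space, each component is the intersection of its clopen neighbourhoods.
- If $H$ is LCA and $h\in\Delta(H)$ does not annihilate the ideal $L^1(H)$, then $h$ is evaluation of the Fourier transform at a point of $\hat H$.

The Gelfand space of $\mathbb C1+L^1(\mathbb R^d)$ is the sphere $\mathbb S^d=\mathbb R^d\cup\{\infty\}$. This has two consequences.

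**(E1)** An element of $\mathbb C1+L^1(\mathbb R^d)$ whose transform is positive on $\mathbb S^d$ is an exponential.

**(E2)** For real $b$ and $c\neq0$, the measure $\sigma_{b,c}\in\mathbb C1+L^1(\mathbb R)$ with transform $\hat\sigma(b+cs)$ is $\sigma^{\operatorname{sgn}c}$ times an exponential. Indeed, its transform has winding number $\operatorname{sgn}c$.

For Radon measures and their convolution on Hausdorff groups, see [2, Ch. 2]. A continuous homomorphism $j$ induces a contractive unital algebra homomorphism $j_*$. If $j$ is injective, it is a homeomorphism on compact sets. Hence $j_*$ is then an isometry onto the measures carried by countable unions of images of compact sets. An MAP group $G$ injects continuously into a product of circles. So Fourier transforms determine measures on $G$, and $M(G)$ is semisimple.

We often use the following *pullback principle*. Let $T:M(H)\to M(G)$ be a unital homomorphism and $Z$ a component of $\Delta(G)$. Then $\{h\circ T:h\in Z\}$ lies in one component $Z'$ of $\Delta(H)$, and $\mu\sim_{Z'}\mu'$ implies $T\mu\sim_ZT\mu'$.

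### Raikov projections

The following construction goes back to Raikov; see [6]. Let $\mathcal F$ be a nonempty family of nonempty compact subsets of an MAP group $G$. Assume that the sum of any two members is contained in a member. An *$\mathcal F$-set* is a countable union of translates of members of $\mathcal F$.

For $\mu\in M(G)$, choose an $\mathcal F$-set $B$ maximising $|\mu|(B)$, and put $P\mu=\mu|_B$. Then $|\mu-P\mu|$ vanishes on every $\mathcal F$-set, and $P\mu$ does not depend on the choice of $B$.

**Lemma 1.** *$P$ is a contractive algebra homomorphism fixing all point masses. Suppose that $H$ is LCA, that $j:H\to G$ is a continuous homomorphism, and that $Pj_*$ does not annihilate $L^1(H)$. Then $j(V)\subset C-C$ for some $C\in\mathcal F$ and some neighbourhood $V$ of $0$ in $H$.*

*Proof.* The measures carried by $\mathcal F$-sets form a subalgebra containing the point masses. The measures whose variation vanishes on all $\mathcal F$-sets form a complementary subspace. This subspace is an ideal, by Fubini's theorem and the translation invariance of the class of $\mathcal F$-sets. The first assertion follows.

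If $Pj_*f\ne0$ for some $f\in L^1(H)$, then some set $j^{-1}(y+C)$ with $C\in\mathcal F$ contains a compact set $A$ of positive Haar measure. By the Steinhaus–Weil theorem, $V=A-A$ is a neighbourhood of $0$. ∎

### Two ambient groups

Given an MAP group $G$, regard it as a subgroup of a compact group $K$, with continuous inclusion. Let $G'$ be the group $K$ with the topology in which $G$, carrying its own topology, is an open subgroup. Then $G'$ is MAP and
$$M(G)\subset M(G')\subset M(K).$$

Let $P_G$ be the Raikov projection on $M(K)$ defined by the nonempty compact subsets of $G$. Compact subsets of $G'$ are finite unions of translates of these, so $P_G$ has range $M(G')$. We have the following dichotomy.

**(∗)** *Let $H$ be LCA and let $j:H\to K$ be a continuous homomorphism. Either $P_Gj_*$ annihilates $L^1(H)$, or $j:H\to G'$ is continuous and $P_Gj_*=j_*$.*

Indeed, if the first alternative fails, Lemma 1 shows that $j$ maps a neighbourhood of $0$ into a compact subset of $G$. The topologies of $G$ and $K$ agree on that subset. So $j:H\to G'$ is continuous at $0$, and hence everywhere.

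## 3. Idempotents and components

**Lemma 2.** *If $G$ is MAP, every idempotent $e\in M(G)$ is a finite linear combination of measures $e_{N,\chi}$ with $N$ a compact subgroup of $G$. Consequently, two points of $\Delta(G)$ lie in the same component if and only if they agree on all $e_{N,\chi}$.*

*Proof.* By Cohen's theorem, $e=\sum n_ie_{N_i,\chi_i}$ in $M(K)$. Apply $P_G$, which fixes $e$. By (∗), each term either disappears, or is unchanged and has $N_i$ compact in $G'$. In the latter case $N_i'=N_i\cap G$ is open in $N_i$. So it is a compact subgroup of $G$, of finite index in $N_i$. Restricting the resulting identity to $G$ gives
$$e=\sum n_i[N_i:N_i']^{-1}e_{N_i',\,\chi_i|N_i'},$$
where the sum runs over the surviving terms. The last assertion follows from Shilov's theorem. ∎

**Lemma 3.** *Each component $Z$ of $\Delta(G)$ is described by (1) for a unique type $(\mathcal N,\theta)$. Moreover, $\hat\delta_y=\theta(y)$ on $Z$ for every $y\in N_\infty$.*

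*Proof.* The transform of an idempotent is constant on $Z$. Let $\mathcal N$ consist of those $N$ for which $\hat e_{N,\chi}=1$ on $Z$ for some $\chi$. For $y\in N$ we have $\delta_ye_{N,\chi}=\chi(y)e_{N,\chi}$, and so $\hat\delta_y=\chi(y)$ on $Z$. Thus all these characters $\chi$ are restrictions of the single function $\theta(y)=\hat\delta_y|_Z$.

Clearly $\{0\}\in\mathcal N$. The three closure properties follow from these identities.

- If $\chi\in\hat N$ and $\chi'\in\hat N'$ agree on $N\cap N'$, they have a common continuous extension $\chi''$ to $N+N'$, and $e_{N,\chi}e_{N',\chi'}=e_{N+N',\chi''}$.
- If $N'\subset N$, then $e_{N,\chi}e_{N',\chi|N'}=e_{N,\chi}$.
- If $N$ has finite index in $N'$, then $e_{N,\chi}=\sum e_{N',\chi'}$, summed over the extensions $\chi'$ of $\chi$.

Hence $(\mathcal N,\theta)$ is a type, and (1) holds on $Z$. By Lemma 2 it holds only on $Z$. Condition (1) determines the type. ∎

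The next construction realises every type. It will also detect the invariants of Theorem C.

**Lemma 4.** *Fix a type $(\mathcal N,\theta)$, and let $\phi$ be either an essential one-parameter subgroup or zero. Let $\ell:G\to\mathbb R$ be additive, not necessarily continuous, and zero on $N_\infty$. If $\phi$ is essential, assume $\ell(\phi(t))=t$ for all $t$. Then there is a unital homomorphism $T:M(G)\to M(\mathbb R)$ such that:*

1. *$Te_{N,\chi}=1$ if $N\in\mathcal N$ and $\chi=\theta|_N$, and $Te_{N,\chi}=0$ otherwise.*
2. *$T\delta_x$ is a unimodular multiple of $\delta_{\ell(x)}$.*
3. *If $\phi$ is essential, then $T\sigma_\phi=\sigma$, and $T\sigma_\psi=-1$ for every essential $\psi$ not equivalent to $\phi$.*

Such maps $\ell$ always exist, because the sum $N_\infty+\phi(\mathbb R)$ is direct, an essential $\phi$ is injective, and $\mathbb R$ is divisible.

*Proof.* Since $\mathbb T$ is divisible, $\theta$ extends to an algebraic character $\Theta$ of $G$ with $\Theta\circ\phi=1$. Let $P$ be the Raikov projection of
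$$\mathcal F=\{N+\phi([-k,k]):N\in\mathcal N,\ k\ge1\}.$$
The map $N\times[-k,k]\to N+\phi([-k,k])$ is a quotient map. Hence $\Theta$ and $\ell$ are continuous on every translate of a member of $\mathcal F$, and Borel on every $\mathcal F$-set. We may therefore define
$$T\mu=\ell_*(\Theta\cdot P\mu),\qquad\text{so that}\qquad\widehat{T\mu}(s)=\int\Theta e^{is\ell}\,dP\mu .$$
Since $P$ is multiplicative and $\Theta e^{is\ell}$ is a group homomorphism, $T$ is a unital homomorphism. Property 2, the identity $T\sigma_\phi=\sigma$, and property 1 for $N\in\mathcal N$ are immediate.

Let $j:H\to G$ be a continuous homomorphism from an LCA group, and suppose $Pj_*$ does not annihilate $L^1(H)$. By Lemma 1, $j$ maps a neighbourhood $V$ of $0$ into some $N+\phi([-2k,2k])$ with $N\in\mathcal N$. Therefore $\ell\circ j$ is continuous, and
$$j(v)-\phi\big(\ell(j(v))\big)\in N\tag{3}$$
for $v\in V$. By additivity, (3) holds on the open subgroup $H_1$ generated by $V$.

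First let $H$ be a compact subgroup of $G$ and $j$ the inclusion. Then $\ell\circ j=0$, so $H_1\subset N$. Since $H_1$ is closed and has finite index in $H$, we get $H\in\mathcal N$. Thus $Pe_{H,\chi}=0$ whenever $H\notin\mathcal N$, which completes property 1.

Next let $H=\mathbb R$ and $j=\psi$. Then $H_1=\mathbb R$ and $\ell(\psi(t))=ct$ for some $c$, so $\psi(t)-\phi(ct)\in N$ for all $t$. If $\psi$ is essential, then $c\ne0$ and $\psi$ is equivalent to $\phi$. For every other essential $\psi$, therefore, $P\psi_*$ annihilates $L^1(\mathbb R)$. As $\sigma+1\in L^1(\mathbb R)$, this gives $T\sigma_\psi=-1$. ∎

**Proof of Theorem C(a).** By Lemma 3, it remains to show that every type occurs. Apply Lemma 4 with $\phi=0$ and $\ell=0$. For any $h\in\Delta(\mathbb R)$, the point $h\circ T$ satisfies (1). ∎

## 4. Existence of the factorisation

Say that $G$ has *property (M)* if, for every invertible $\mu\in M(G)$ and every component $Z$ of $\Delta(G)$, there is a monomial $w$ with $\mu\sim_Zw$. We first treat the factors in Taylor's theorem.

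**Lemma 5.** *Let $H$ be LCA, and let $\mu=\alpha1+f$, with $f\in L^1(H)$, be invertible. For each component $Z$ of $\Delta(H)$ there is a monomial $w$ with $\mu\sim_Zw$.*

*Proof.* If every $h\in Z$ annihilates $L^1(H)$, then $\hat\mu$ is constant on $Z$ and we take $w=1$. Assume otherwise.

Write $H=\mathbb R^q\times H_0$, where $H_0$ has a compact open subgroup. Then $Z$ contains evaluation at some $(s_0,\xi_0)\in\mathbb R^q\times\hat H_0$. The identity component $X_0$ of $\hat H_0$ is compact, and it is the intersection of the compact open subgroups $U$ of $\hat H_0$. Put $X=\xi_0X_0$.

For each such $U$, the indicator of $\xi_0U$ is the Fourier transform of an idempotent in $L^1(H_0)\subset M(H)$. Its Gelfand transform is $1$ at $(s_0,\xi_0)$, hence on all of $Z$. So each $h\in Z$ acts on $M(H_0)$ as evaluation at a point $\xi(h)\in X$, which depends continuously on $h$.

*Case $q=0$.* Every continuous character of $X_0$ has the form $\xi\mapsto\xi(x)$ with $x\in H_0$. By van Kampen's theorem, $\hat\mu(\xi)=\xi(x)e^{g(\xi)}$ on $X$, for some $x$ and some continuous $g$. Since $h(\delta_x)=\xi(h)(x)$, we obtain $\mu\sim_Z\delta_x$.

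*Case $q\ge1$.* Let $s(h)\in\mathbb S^q$ be the restriction of $h$ to $\mathbb C1+L^1(\mathbb R^q)$. By the Riemann–Lebesgue lemma, $\hat\mu$ extends from $\mathbb R^q\times X$ to a continuous function $F$ on $\mathbb S^q\times X$ with $F(\infty,\cdot)=\alpha$. This function has no zeros; here $\alpha\ne0$ because $L^1(H)$ is a proper ideal. Moreover,
$$h(\mu)=F(s(h),\xi(h))\qquad(h\in Z).$$
The corresponding identity is clear when $f$ is a tensor product of elements of $L^1(\mathbb R^q)$ and $L^1(H_0)$. It follows in general because these products span a dense subspace of $L^1(H)$.

The map $\xi\mapsto F(\cdot,\xi)/F(\cdot,\xi_0)$ is continuous from the connected space $X$ to $C(\mathbb S^q)^{-1}$, and sends $\xi_0$ to $1$. Its values therefore lie in the identity component $\exp C(\mathbb S^q)$. Each value equals $1$ at $\infty$, so it has a unique continuous logarithm vanishing at $\infty$. Applying the principal logarithm to quotients of nearby values shows that this logarithm depends continuously on $\xi$. Thus $F(s,\xi)/F(s,\xi_0)$ has a continuous logarithm on $\mathbb S^q\times X$.

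If $q\ge2$, then $\mathbb S^q$ is simply connected, so $F(\cdot,\xi_0)$ has a continuous logarithm and $\mu\sim_Z1$. If $q=1$, let $m$ be the winding number of $F(\cdot,\xi_0)$. Then $F(\cdot,\xi_0)\hat\sigma^{-m}$ has a continuous logarithm, so $\mu\sim_Z\sigma_\phi^m$ with $\phi(t)=(t,0)$. ∎

There is in general no group retraction from $G'$ onto $G$. The next lemma takes its place.

**Lemma 6 (descent).** *Let $G$ be an open subgroup of an MAP group $G'$. If $G'$ has property (M), then so does $G$.*

*Proof.* Let $\Gamma$ be the group of characters of the discrete group $G'/G$. Each $\gamma\in\Gamma$ gives an automorphism $\rho\mapsto\gamma\cdot\rho$ of $M(G')$ that fixes $M(G)$ pointwise. So $\Gamma$ acts on $\Delta(G')$ by homeomorphisms, through $(\gamma h)(\rho)=h(\gamma\cdot\rho)$. Let $\pi:\Delta(G')\to\Delta(G)$ be the restriction map.

*Step 1: $\pi$ is onto, and its fibres are the $\Gamma$-orbits.* Let $I$ be a maximal ideal of $M(G)$. If $1=\sum a_ib_i$ with $a_i\in I$ and $b_i\in M(G')$, restriction to $G$ gives $1=\sum a_i(b_i|_G)\in I$, which is impossible. So $I$ lies in a maximal ideal of $M(G')$, and $\pi$ is onto.

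Suppose $\pi h=\pi h'$. Then $\gamma(x)=h'(\delta_x)/h(\delta_x)$ defines an element of $\Gamma$. Every measure in $M(G')$ is a norm-convergent sum $\sum\delta_{x_k}\rho_k$ with $\rho_k\in M(G)$. Hence $h'=\gamma h$.

By compactness $\pi$ is closed, so it is a quotient map. It is also open, because $\pi^{-1}\pi(U)=\bigcup_\gamma\gamma U$.

*Step 2: lifting a component.* Let $Z$ be a component of $\Delta(G)$, and let $Z'$ be a component of $\Delta(G')$ that meets $\pi^{-1}(Z)$. We claim that $\pi(Z')=Z$. Connectedness gives $\pi(Z')\subset Z$. For each clopen $U\supset Z'$, the set $\pi(U)$ is clopen and therefore contains $Z$. So each fibre over $Z$ meets every such $U$. By compactness, it meets their intersection $Z'$.

Put $\Gamma_0=\{\gamma\in\Gamma:\gamma Z'=Z'\}$. Since $\Gamma$ permutes the components, the fibres of the quotient map $\pi:Z'\to Z$ are the $\Gamma_0$-orbits.

Let $(\mathcal N,\theta)$ be the type of $Z'$. We claim that
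$$\gamma\in\Gamma,\quad\gamma|_{N_\infty}=1\quad\Longrightarrow\quad\gamma\in\Gamma_0.\tag{4}$$
Take $h\in Z'$. If $N\in\mathcal N$, then $\gamma\cdot e_{N,\chi}=e_{N,\chi}$. If $N\notin\mathcal N$, then $h$ vanishes on both $e_{N,\chi}$ and $\gamma\cdot e_{N,\chi}=e_{N,\chi\bar\gamma}$. By Lemma 2, $\gamma h\in Z'$, which proves (4).

*Step 3: descending the logarithm.* Let $\mu\in M(G)$ be invertible. By hypothesis, $\mu\sim_{Z'}\delta_x\prod\sigma_{\phi_i}$ with $x\in G'$. Each $\phi_i$ takes values in the open subgroup $G$, because $\mathbb R$ is connected. After dividing by $\prod\sigma_{\phi_i}\in M(G)$, we may assume that
$$\hat\mu=\hat\delta_xe^g\quad\text{on }Z',\qquad g\in C(Z').$$

For $\gamma\in\Gamma_0$ we have $\hat\mu(\gamma h)=\hat\mu(h)$ and $\hat\delta_x(\gamma h)=\gamma(x)\hat\delta_x(h)$. Hence
$$e^{g(\gamma h)-g(h)}=\overline{\gamma(x)}\qquad(h\in Z').$$
Since $Z'$ is connected, $g(\gamma h)-g(h)$ is a constant $c$. Then $g(\gamma^kh)=g(h)+kc$ for all $k$. As $g$ is bounded, $c=0$. Thus $g$ is $\Gamma_0$-invariant, and $\gamma(x)=1$ for all $\gamma\in\Gamma_0$.

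By Step 2, $g=g_0\circ\pi$ for some $g_0\in C(Z)$. By (4), every character of the discrete group $G'/(G+N_\infty)$ is trivial at $x$. So $x=y+v$ with $y\in G$ and $v\in N_\infty$. By Lemma 3, $\hat\delta_v=\theta(v)$ on $Z'$. It follows that $\hat\mu=\theta(v)\hat\delta_ye^{g_0}$ on $Z$, so $\mu\sim_Z\delta_y$. ∎

**Proposition 7.** *Every MAP group $G$ has property (M).*

*Proof.* Let $K$ and $G'$ be as in Section 2. By Lemma 6 it suffices to treat $G'$. Let $\mu\in M(G')$ be invertible. Factor it in $M(K)$ by Taylor's theorem and apply $P_G$:
$$\mu=(P_G\mu_1)\cdots(P_G\mu_p)\exp(P_G\nu).$$
Apply (∗) to the identity map $K_{\tau_i}\to K$. Each $P_G\mu_i$ is either a nonzero scalar, or the image of $\mu_i$ under a continuous homomorphism $K_{\tau_i}\to G'$. Continuous homomorphisms send monomials to monomials. By Lemma 5 and the pullback principle, each factor is equivalent to a monomial on each component of $\Delta(G')$. The same then holds for the product. ∎

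**Lemma 8.** *Let $\mu\in M(G)$ be invertible. Suppose that for each component $Z$ we have $\mu\sim_Zw_Z$ with $w_Z$ invertible. Then $\mu=(\sum_{i=1}^re_iw_{Z_i})\exp\nu$ for some components $Z_i$, some $\nu\in M(G)$, and orthogonal idempotents $e_i$ with sum $1$.*

*Proof.* By Tietze's theorem, extend a logarithm of $\hat\mu/\hat w_Z$ from $Z$ to a function $g\in C(\Delta(G))$. The open set where $|e^{-g}\hat\mu/\hat w_Z-1|<1$ contains a clopen neighbourhood of $Z$. On that neighbourhood, $\hat\mu/\hat w_Z$ has a continuous logarithm.

Choose a finite cover by such neighbourhoods and make it disjoint. Let $e_i$ be the corresponding idempotents. Then $w=\sum e_iw_{Z_i}$ is invertible, and $\hat\mu/\hat w$ has a continuous logarithm on $\Delta(G)$. The Arens–Royden theorem finishes the proof. ∎

**Proof of Theorem B.** Necessity follows from Proposition 7 and Lemma 8. Conversely, $(\sum e_iw_i)\exp\nu$ has inverse $(\sum e_iw_i^{-1})\exp(-\nu)$. The statement about idempotents is Lemma 2. ∎

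## 5. Uniqueness

**Proof of Theorem C(b), existence.** By Proposition 7, it suffices to reduce each $\sigma_\psi$ to the stated form.

Suppose $\psi$ is not essential, say $\psi(t_0)\in N_\infty$ with $t_0\ne0$. Let $h\in Z$. If $h\circ\psi_*$ annihilates $L^1(\mathbb R)$, then $h(\sigma_\psi)=-1$. Otherwise $h\circ\psi_*$ is evaluation at some $s\in\mathbb R$, and Lemma 3 gives $e^{ist_0}=\theta(\psi(t_0))$. This leaves only countably many possibilities for $s$. So $\hat\sigma_\psi(Z)$ is countable and connected, hence a single point. Therefore $\sigma_\psi\sim_Z1$.

Now suppose $\psi$ is equivalent to $\phi=\phi_L$, say $\psi(t)-\phi(ct)\in N\in\mathcal N$ with $c\neq0$. Then $\theta(\psi(t)-\phi(ct))=e^{ibt}$ for some real $b$. With $e=e_{N,\theta|N}$, we claim that
$$e\,\sigma_\psi=e\,\phi_*\sigma_{b,c}.$$
Compare Fourier transforms at a continuous character $\xi$ of $G$. Both vanish unless $\xi|_N=\theta|_N$. In that case, write $\xi(\phi(t))=e^{ist}$. Then $\xi(\psi(t))=e^{i(b+cs)t}$, and both transforms equal $\hat\sigma(b+cs)$. This proves the claim. Since $\hat e=1$ on $Z$, (E2) gives $\sigma_\psi\sim_Z\sigma_\phi^{\operatorname{sgn}c}$.

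**Proof of Theorem C(b), uniqueness.** By Lemma 3, $\delta_y\sim_Z1$ for $y\in N_\infty$. It remains to show that
$$w=\delta_x\prod_L\sigma_{\phi_L}^{m_L}\sim_Z1$$
forces $x\in N_\infty$ and $m_L=0$ for all $L$.

Let $T$ be any homomorphism from Lemma 4 for the type of $Z$. By property 1, $h\circ T\in Z$ for every $h\in\Delta(\mathbb R)$. So the Gelfand transform of $Tw$ has a continuous logarithm, and $Tw=\exp\nu$ for some $\nu\in M(\mathbb R)$.

Take $\phi=\phi_L$. Then $Tw$ is a nonzero multiple of $\delta_{\ell(x)}\sigma^{m_L}$, so
$$\hat\nu(s)=c_0+i\ell(x)s+2im_L\arctan s\qquad(s\in\mathbb R)$$
for some constant $c_0$. Since $\hat\nu$ is bounded, $\ell(x)=0$. The averages of $\hat\nu$ over $[0,R]$ and $[-R,0]$ then tend to $c_0+i\pi m_L$ and $c_0-i\pi m_L$ as $R\to\infty$. By Fubini's theorem and dominated convergence, both limits equal $\nu(\{0\})$. Hence $m_L=0$.

Thus $w=\delta_x$. Taking $\phi=0$, the same boundedness argument gives $\ell(x)=0$ for every additive $\ell:G\to\mathbb R$ that vanishes on $N_\infty$. The group $G/N_\infty$ is torsion-free: if $ky\in N\in\mathcal N$ with $k\ge1$, then $N$ has finite index in $N+\mathbb Zy$, so $y\in N_\infty$. Additive real-valued maps separate the points of a torsion-free group. Therefore $x\in N_\infty$. ∎

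**Proof of Theorem C(c).** An exponential is equivalent to $1$ on every component. For the converse, apply Lemma 8 to the quotient of the two measures, with all $w_Z=1$. ∎

**Proof of Theorem A.** The space $E$ is MAP. Every continuous linear functional vanishes on every compact subgroup, so $\{0\}$ is the only compact subgroup. There is thus exactly one type, it has $N_\infty=\{0\}$, and $\Delta(E)$ is connected.

The one-parameter subgroups of $E$ are the maps $t\mapsto tu$. The classes of essential ones therefore correspond to the lines through $0$. Theorem C gives the factorisation and the uniqueness of $x$ and $(m_L)$. Every measure of the stated form is clearly invertible.

Finally, if $\exp\nu=\exp\nu'$, then $\hat\nu-\hat\nu'$ is a constant in $2\pi i\mathbb Z$ on the connected space $\Delta(E)$. Semisimplicity gives $\nu-\nu'\in2\pi i\mathbb Z\delta_0$. ∎

**Corollary 9.** *Let $E$ be as in Theorem A, and let $\mu\in M(E)$ be invertible.*

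(a) *$\mu$ has a $k$-th convolution root if and only if $k$ divides every $m_L$.*

(b) *$\mu$ is an exponential if and only if $a_*\mu$ is an exponential for every continuous linear functional $a$.*

(c) *If $\mu$ is a probability measure, then it is quasi-infinitely divisible: $\mu\mu_1=\mu_2$ for some infinitely divisible Radon probability measures $\mu_1,\mu_2$.*

*Proof.* (a) Any root is invertible, so necessity follows from uniqueness. For sufficiency, divide $x$, the $m_L$ and $\nu$ by $k$.

(b) Necessity is clear. Suppose every $a_*\mu$ is an exponential. By (E2) and uniqueness on $\mathbb R$,
$$a(x)=0\quad\text{and}\quad\sum_Lm_L\operatorname{sgn}a(u_L)=0\qquad\text{for all }a.$$
Hence $x=0$. Fix $L$. Choose $a$ vanishing on $L$ but on no other line $L'$ with $m_{L'}\ne0$, and choose $b$ with $b(u_L)=1$. For small $\varepsilon>0$, the sums belonging to $a+\varepsilon b$ and $a-\varepsilon b$ differ by $2m_L$. So $m_L=0$.

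(c) Since $\mu$ and the $\sigma_L$ are real, $\exp\bar\nu=\exp\nu$. Hence $\operatorname{Im}\nu\in\pi\mathbb Z\delta_0$. Also $e^{\nu(E)}=\mu(E)=1$, so we may take $\nu$ real with $\nu(E)=0$. Write $\nu=\nu^+-\nu^-$ and $c=\nu^\pm(E)$. Then $\exp\nu$ is the quotient of the compound Poisson laws $\exp(\nu^\pm-c\delta_0)$. Finally, $\sigma\varepsilon_-=\varepsilon_+$, where $\varepsilon_+$ is the standard exponential distribution and $\varepsilon_-$ is its reflection. Both are infinitely divisible, and the claim follows by multiplying these identities. ∎

## 6. Failure of the Cramér–Wold device

Suppose that $\hat\mu>0$ and that $\mu$ has an LK representation. Then $\psi=\log\hat\mu$ differs from the function $\Psi$ in (2) by a constant. For fixed $y$, put
$$D_y\psi(z)=\psi(z)-\tfrac12\psi(z+y)-\tfrac12\psi(z-y).$$
By (2),
$$D_y\psi(z)=\tfrac12y\cdot Ay+\int e^{iz\cdot x}\big(1-\cos(y\cdot x)\big)\,\Pi(dx).\tag{5}$$
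So $D_y\psi$ is the Fourier transform of a finite complex measure.

**Proof of Theorem D(a).** For $(s,t)\in\mathbb R^q\times\mathbb R^{n-q}$, put
$$g(s)=|s|^2e^{1-|s|^2},\qquad u(t)=\tfrac12\big(\cos t_1+\cos(\sqrt2\,t_1)\big).$$
Then $g=\hat f$ for a real Schwartz function $f$, and $u=\hat\eta$ for a measure $\eta$ with four atoms. The measure $\mu=\delta_0+(f\,dx)\otimes\eta$ has transform $1+g(s)u(t)$.

We have $0\le g\le1$, with $g=1$ on the unit sphere. Since $\sqrt2$ is irrational, $u>-1$ everywhere, while $\inf u=-1$ by Kronecker's theorem. Thus $\hat\mu>0$ and $\inf\hat\mu=0$, so $\mu$ is not invertible.

For $|s_0|=1$ and $y=(s_0,0)$,
$$D_y\psi(s_0,t)=\log(1+u(t))-\tfrac12\log\big(1+4e^{-3}u(t)\big).$$
This is unbounded, so (5) excludes an LK representation.

Consider the projection in a direction $(a',a'')$. If $a'=0$, it equals $\delta_0$, because $g(0)=0$. If $a'\ne0$, it lies in $\delta_0+L^1(\mathbb R)$ and has a positive transform. By (E1) it is an exponential. ∎

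Parts (b) and (c) rest on the following lemma.

**Lemma 10.** *Let $E$ be $\mathbb R^n$ or $\ell^2$, let $\kappa\in M(E)$, and let $a_1,a_2,\dots$ be continuous linear functionals. Let $F(v)=\sum_{j\ge0}c_jv^j$ converge for $|v|<1$. Suppose that*
$$\hat\kappa(\pm a_{k_1}\pm\dots\pm a_{k_s})=F(2^{-s})$$
*for all $s\ge1$, all distinct indices $k_1,\dots,k_s$, and all signs. Then $\sum|c_j|\le\|\kappa\|$.*

*Proof.* Put $Y_m=m^{-1}\sum_{k\le m}\cos a_k$. For distinct indices, $\int\prod_{i=1}^s\cos a_{k_i}\,d\kappa=F(2^{-s})$. In the expansion of $Y_m^s$, the proportion of terms with a repeated index tends to $0$. Hence $\int Y_m^s\,d\kappa\to F(2^{-s})$.

Let $\beta$ be a weak-∗ cluster point of the measures $(Y_m)_*\kappa$ on $[-1,1]$. Then $\|\beta\|\le\|\kappa\|$, and $\int t^s\,d\beta=\sum_jc_j2^{-js}$ for $s\ge1$. The finite measures $t\,\beta(dt)$ and $\sum_jc_j2^{-j}\delta_{2^{-j}}$ have the same moments, so they coincide. Thus $\beta(\{2^{-j}\})=c_j$ for all $j$. ∎

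**Proof of Theorem D(b).** We use a Riesz product, a classical source of the Wiener–Pitt phenomenon [6]. Its frequencies are chosen to move away from every hyperplane.

Define recursively
$$r_k=n+\sum_{j<k}|\lambda_j|,\qquad\lambda_k=b_k(1,k,\dots,k^{n-1})\in\mathbb Z^n,$$
where $b_k\ge(k+2)r_k$ is an integer. For a finitely supported sequence $\epsilon$ with entries in $\{0,\pm1\}$, put $\lambda_\epsilon=\sum\epsilon_k\lambda_k$ and $|\epsilon|=\sum|\epsilon_k|$. The points $\lambda_\epsilon$ are distinct, because $|\lambda_k|>2\sum_{j<k}|\lambda_j|$.

Let $W$ be the product of Fejér densities with $\hat W(z)=\prod_{i=1}^n(1-2|z_i|)_+$. The positive measures $W(x)\prod_{k\le m}(1+\cos(\lambda_k\cdot x))\,dx$ have mass $1$, and their transforms stabilise on each bounded set as $m\to\infty$. By Lévy's continuity theorem, there is a probability measure $\rho$ with
$$\hat\rho(z)=\sum_\epsilon2^{-|\epsilon|}\hat W(z-\lambda_\epsilon)\ge0.$$
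With $y=(\frac12,0,\dots,0)$, we have
$$\hat\rho(\lambda_\epsilon)=2^{-|\epsilon|},\qquad\hat\rho(\lambda_\epsilon\pm y)=0.$$
Put $\mu=\frac12(\delta_0+\rho)$, so that $\hat\mu\ge\frac12$.

An inverse of $\mu$ would satisfy the hypothesis of Lemma 10 with $a_k=\lambda_k$ and $F(v)=2/(1+v)$. If $\mu$ had an LK representation, the finite measure in (5) would satisfy it with $F(v)=\log(1+v)$. Neither power series has absolutely summable coefficients, so both are impossible.

Now let $V$ be a nonzero proper subspace, and let $a$ be a unit vector orthogonal to $V$. The function $\hat\rho$ vanishes outside the union of the closed balls $B(0,n)$ and $B(\pm\lambda_k,r_k)$, $k\geq1$. The polynomial $p(k)=a\cdot(1,k,\dots,k^{n-1})$ is nonzero. So for all large $k$,
$$|a\cdot\lambda_k|\ge(k+2)r_k|p(k)|>r_k.$$
Thus $V$ meets only finitely many of these balls, and $\hat\rho|_V$ has compact support. The projection of $\rho$ onto $V$ therefore has a density. By (E1), the projection of $\mu$ is an exponential. ∎

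The weight $\frac12$ of $\delta_0$ in this example cannot be increased. By the logarithmic series, a probability measure with $\mu(\{0\})>\frac12$ is an exponential.

**Proof of Theorem D(c).** Let $\rho$ be the law of $(2^{-k}X_k)_{k\ge1}\in\ell^2$, where the $X_k$ are independent standard Gaussian variables. Put $\mu=\frac12(\delta_0+\rho)$.

Every finite-dimensional continuous linear image of $\rho$ is a centred Gaussian measure. It is either $\delta_0$, or it has a density on a subspace and a positive transform. By (E1), the corresponding image of $\mu$ is an exponential.

The functionals $a_k(x)=2^k\sqrt{2\log2}\;x_k$ satisfy $\hat\rho(\pm a_{k_1}\pm\dots\pm a_{k_s})=2^{-s}$ for distinct indices. Lemma 10 with $F(v)=2/(1+v)$ shows that $\mu$ has no inverse. ∎
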